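\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title{A closed formula for counting pattern-avoiding integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition avoids a pattern $\mu$ if no deletion of rows and columns turns its Ferrers board into that of $\mu$. Bloom and McNew proved that the partitions avoiding $\mu$ have a rational generating function when the parts of $\mu$ differ by at least two. We give a short proof, by running a greedy search for $\mu$ in a random partition, and obtain the rational function in closed form.

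The same computation gives an exact formula for every pattern. From it we recover, by elementary estimates, the asymptotics of Bloom and McNew for all patterns with distinct parts. We also prove their conjecture that the generating function is not algebraic when such a pattern has two positive parts differing by one.
\end{abstract}

\section{Introduction}\label{sec:intro}

Pattern avoidance for integer partitions was defined by Bloom and Saracino \cite{BS1}. A partition $\alpha$ \emph{contains} a partition $\mu$ if deleting some rows and columns from the Ferrers board of $\alpha$, and closing up the gaps, leaves the board of $\mu$. Otherwise $\alpha$ \emph{avoids} $\mu$. For example, $(7,4,3,1)$ contains $(5,2)$: delete the second and fourth rows and the first and last columns. For a nonempty pattern $\mu$, let $\Av_n(\mu)$ be the set of partitions of $n$ that avoid $\mu$, and put
\[
F_\mu(z)=\sum_{n\ge0}|\Av_n(\mu)|\,z^n .
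\]
We count the empty partition, so the constant term is $1$.

A partition $\mu=(\mu_1\ge\mu_2\ge\cdots)$ is \emph{strict} if its positive parts are distinct, and \emph{super-strict} if any two of them differ by at least $2$. Throughout, we list the positive parts of $\mu$ in increasing order as $m_1\le\cdots\le m_r$ and set
\[
u_i=m_i-i\qquad(1\le i\le r).
\]
Thus $\mu$ is strict exactly when $0\le u_1\le\cdots\le u_r$, and super-strict exactly when $0\le u_1<\cdots<u_r$. We write $(z)_v=\prod_{j=1}^v(1-z^j)$ for $0\le v\le\infty$.

Bloom and McNew \cite{BM} proved a rationality theorem for $F_\mu$ and determined the growth of its coefficients. The aim of this paper is to give simpler proofs of both results. In Section~\ref{sec:gf} we prove the first, together with an explicit formula.

\begin{theorem}\label{thm:rational}
If $\mu$ is super-strict, then $F_\mu(z)$ is rational. In fact
\begin{equation}\label{eq:closed}
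F_\mu(z)=\sum_{i=1}^r\frac{1}{(z)_{u_i}}\prod_{j\ne i}\frac{1}{1-z^{u_i-u_j}} .
\end{equation}
\end{theorem}

In Section~\ref{sec:growth} we turn to growth rates. For $n\ge1$ the patterns $(1)$, $(2)$ and $(2,1)$ are avoided by $0$, $1$ and $\sigma_0(n)$ partitions respectively, where $\sigma_j(n)=\sum_{d\mid n}d^j$. All other strict patterns are covered by the next two theorems of \cite{BM}.

\begin{theorem}\label{thm:staircase}
Let $\mu$ be the staircase $(k+1,k,\ldots,1)$. If $k\ge3$, then
\[
|\Av_n(\mu)|=\frac{\sigma_{k-1}(n)\log^kn}{k!\,(k-1)!\,\zeta(k)}\left(1+O\left(\frac1{\log n}\right)\right).
\]
If $k=2$, the same holds with relative error $O(\log\log n/\log n)$.
\end{theorem}

\begin{theorem}\label{thm:other}
Let $\mu=(k+1,k,\ldots,k-\ell+1,a_0,a_1,\ldots)$ be strict, with $k\ge2$ and $k-\ell>a_0\ge0$. Then
\[
|\Av_n(\mu)|=\frac{n^{k-1}\log^\ell n}{\ell!\,(k-1)!\prod_{j=0}^{k-\ell-1}(k-\ell-a_j-j)}+
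\begin{cases}
O(n^{k-1}\log^{\ell-1}n)&\ell\ge1,\\
O(n^{k-2}\log^{k-2}n)&\ell=0.
\end{cases}
\]
\end{theorem}

For $\ell=0$ and $k\ge3$ this error term is slightly better than the bound $O(\sigma_{k-2}(n)\log^{k-1}n)$ of \cite{BM}. We end with Corollary~\ref{cor:conj}, which proves the conjecture made in \cite{BM} that $F_\mu$ is not algebraic when $\mu$ is strict but not super-strict.

\section{Background}\label{sec:background}

We first describe the proofs in \cite{BM}, which are the only earlier proofs we know for general patterns. For rationality, Bloom and McNew encode the border of $\mu$ as a word in two operators on bivariate series. A sequence of structural lemmas shows that these operators track the partitions containing one pattern and avoiding a slightly larger one. Further lemmas show that suitable specializations stay rational. The outcome is a recursive algorithm for $F_\mu$. Their asymptotics come from a separate induction on the pattern, which relies on the work of Ingham \cite{Ingham}, Estermann \cite{E1,E2} and Johnson \cite{Johnson} on convolutions of the divisor function.

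Here rationality takes one lemma and one recurrence. The resulting formula also replaces the induction in the asymptotics, and the convolution theorems are not assumed.

Some special cases are older. The partitions avoiding $(K+2,1)$ are those whose largest and smallest parts differ by at most $K$. Breuer and Kronholm \cite{BK} found their generating function, following work of Andrews, Beck and Robbins \cite{ABR} on a fixed difference. Formula \eqref{eq:closed} generalizes that result. Avoiding a staircase means having a bounded number of distinct part sizes, a condition studied by MacMahon \cite{MacMahon} and Andrews \cite{Andrews}.

The numbers $u_i$ come from rook theory. Foata and Sch\"utzenberger \cite{FS} showed that two partitions are \emph{rook equivalent}, that is, have the same rook polynomial, if and only if their multisets $\{\mu_j+j:j\ge1\}$ agree. They also showed that each class contains exactly one strict partition. Bloom and Saracino \cite{BS1,BS2} proved that $F_\mu=F_\nu$ if and only if $\mu$ and $\nu$ are rook equivalent, which is why it suffices to study strict patterns. The direction needed for this reduction also follows from our formula; see Remark~\ref{rmk:rook}.

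Our tools are classical. The random partition is the one used by Fristedt \cite{Fristedt}. The recurrence \eqref{eq:rec} describes a pure birth chain, and solving such chains by partial fractions is standard; see \cite{vM} for the discrete-time setting. The integral we use is of the type Hermite gave for polynomial interpolation. Lemma~\ref{lem:lattice} is a uniform version of Schur's estimate for the number of solutions of a linear equation. Our treatment of staircases is Dirichlet's hyperbola method, in the spirit of Ingham's argument for $k=2$.

\section{Generating functions}\label{sec:gf}

In this section $\mu$ is any nonempty partition. Fix a real number $0<z<1$ and put $x_i=z^{u_i}$. We shall deduce Theorem~\ref{thm:rational} from the following formula.

\begin{theorem}\label{thm:integral}
Let $\Gamma$ be a positively oriented circle with $x_1,\ldots,x_r$ inside it and $0$ outside it. Then
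\begin{equation}\label{eq:integral}
F_\mu(z)=-\frac1{2\pi\mathrm i}\oint_\Gamma\ \prod_{j\ge1}\frac{1-xz^j}{1-z^j}\ \prod_{i=1}^r\frac1{1-x/x_i}\ \frac{dx}{x}.
\end{equation}
\end{theorem}

Choose a random partition by giving each $\alpha$ the probability $(z)_\infty z^{|\alpha|}$. It avoids $\mu$ with probability $(z)_\infty F_\mu(z)$. If $X_b$ is the number of rows of length $b$, then $(z)_\infty z^{|\alpha|}=\prod_{b\ge1}(1-z^b)z^{bX_b}$. Hence the $X_b$ are independent, and $\Pr(X_b\ge c)=z^{bc}$.

\begin{definition}
The \emph{search} for $\mu$ in $\alpha$ starts with no rows marked and asks one question at each time $t=1,2,\ldots$. If $i-1$ rows have been marked before time $t$, it asks whether $\alpha$ has an unmarked row of length $t+u_i$, and if so it marks one. It stops once $r$ rows are marked.
\end{definition}

\begin{example}
For $\mu=(5,2)$ we have $(u_1,u_2)=(1,3)$. In $\alpha=(7,4,3,1)$ the search asks for the lengths $2$ (no), $3$ (yes), $6$ (no) and $7$ (yes).
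\end{example}

\begin{lemma}\label{lem:search}
The search marks $r$ rows if and only if $\alpha$ contains $\mu$. Given all earlier answers, a question about the length $b$ is answered ``yes'' with probability $z^b$.
\end{lemma}

\begin{proof}
Put $b_0=m_0=0$. To cut $r$ rows of lengths $b_1\le\cdots\le b_r$ down to $\mu$, we must keep exactly $m_i-m_{i-1}$ of the columns $b_{i-1}+1,\ldots,b_i$ for each $i$. So $\alpha$ contains $\mu$ if and only if it has $r$ rows with
\begin{equation}\label{eq:gaps}
b_i\ge b_{i-1}+m_i-m_{i-1}\qquad(1\le i\le r).
\end{equation}
The first length the search asks for is $1+u_1=m_1$. After a ``no'' the length rises by $1$, and after the $(i-1)$st ``yes'' it rises by $1+u_i-u_{i-1}=m_i-m_{i-1}$. Thus, with the rows listed by increasing length, the search always marks the first row after the previous mark that satisfies \eqref{eq:gaps}. If some $r$ rows satisfy \eqref{eq:gaps}, then by induction the $i$th mark exists and comes no later than the $i$th of them. This proves the first claim.

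The lengths asked for never decrease, and they increase after each ``no''. So when the search asks about $b$, the earlier answers amount to a condition on $X_1,\ldots,X_{b-1}$ together with $X_b\ge c$ for some $c\ge0$. The question is whether $X_b\ge c+1$, which has conditional probability $z^b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
For $0\le i\le r$, let $p_{i,t}$ be the probability that fewer than $i$ rows are marked after time $t$. Then $p_{0,t}=0$, and $p_{i,0}=1$ for $i\ge1$. With probability $p_{i,t-1}-p_{i-1,t-1}$ exactly $i-1$ rows are marked before time $t$. In that case, by Lemma~\ref{lem:search}, another is marked at time $t$ with probability $z^tx_i$. Hence
\begin{equation}\label{eq:rec}
p_{i,t}=p_{i,t-1}-z^tx_i\,(p_{i,t-1}-p_{i-1,t-1})\qquad(i,t\ge1).
\end{equation}
The functions
\[
G_{i,t}(x)=\frac{(1-xz)(1-xz^2)\cdots(1-xz^t)}{x\,(1-x/x_1)\cdots(1-x/x_i)}
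\]
satisfy the same recurrence, because $x_i(G_{i,t-1}-G_{i-1,t-1})=xG_{i,t-1}$. Therefore so do the numbers $-\frac1{2\pi\mathrm i}\oint_\Gamma G_{i,t}\,dx$. These equal $0$ when $i=0$, since there is then no pole inside $\Gamma$. They equal $1$ when $t=0$ and $i\ge1$, since $G_{i,0}$ has residue $1$ at $0$ and, being $O(|x|^{-2})$ at infinity, has residues summing to zero. So they are the numbers $p_{i,t}$.

Now take $i=r$ and let $t\to\infty$. The product converges uniformly on $\Gamma$, and $p_{r,t}\to(z)_\infty F_\mu(z)$ by Lemma~\ref{lem:search}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
The $u_i$ are distinct and nonnegative, so the poles $x_i$ in \eqref{eq:integral} are simple. At $x=x_i$ the infinite product telescopes to $1/(z)_{u_i}$, and $1/\big(x(1-x/x_i)\big)$ has residue $-1$. Summing the residues gives \eqref{eq:closed} for $0<z<1$, and hence as an identity of power series.
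\end{proof}

\begin{example}
For $\mu=(K+2,1)$ with $K\ge1$, and for $\mu=(5,2)$, we obtain
\[
F_{(K+2,1)}(z)=\frac1{1-z^K}\left(\frac1{(z)_K}-z^K\right),\qquad
F_{(5,2)}(z)=\frac1{1-z^2}\left(\frac1{(z)_3}-\frac{z^2}{1-z}\right).
\]
Up to the constant term, the first is the formula of \cite{BK}, and the second is the series that was matched in \cite{BM} with the count of metacyclic $p$-groups.
\end{example}

\begin{remark}\label{rmk:rook}
The substitution $x=yz^{-r-1}$ in \eqref{eq:integral} shows that $-(z)_\infty F_\mu(z)$ is the sum of the residues, at the nonzero poles, of
\[
\frac1y\prod_{j\ge0}(1-yz^j)\prod_{j=1}^r\frac{1-yz^{-j}}{1-yz^{-(\mu_j+j)}} .
\]
The last product does not change if it is extended over zero parts of $\mu$. So $F_\mu$ depends only on the multiset $\{\mu_j+j\}$. With the criterion of \cite{FS}, this reproves the theorem of \cite{BS1} that rook equivalent patterns have the same generating function. In particular, $F_\mu$ is rational whenever $\mu$ is rook equivalent to a super-strict partition.
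\end{remark}

\section{Asymptotics of $|\Av_n(\mu)|$}\label{sec:growth}

From now on $\mu$ is strict with largest part $k+1$, and $u=u_r=k+1-r$. Note that $\mu$ is a staircase exactly when $u=0$. We write $f\ll g$ for $f=O(g)$, and implied constants may depend on $\mu$. Put
\[
w_j=\frac{z^j}{1-z^j},\qquad M_a=\sum_{1\le j_1<\cdots<j_a}w_{j_1}\cdots w_{j_a},\qquad M_0=1.
\]
Then $M_a$ is MacMahon's series for the partitions with exactly $a$ distinct part sizes, and $M_1=\sum_{n\ge1}\sigma_0(n)z^n$.

We use two easy bounds. For $a\ge2$ and $y_j\ge0$, counting the terms with a repeated index gives
\begin{equation}\label{eq:repeat}
0\le\Big(\sum_jy_j\Big)^a-a!\sum_{j_1<\cdots<j_a}y_{j_1}\cdots y_{j_a}\le\binom a2\Big(\sum_jy_j^2\Big)\Big(\sum_jy_j\Big)^{a-2}.
\end{equation}
This also holds coefficientwise for $y_j=w_j$. Next, for $a\ge0$,
\begin{equation}\label{eq:trivial}
\sum_{m\le n}[z^m]M_a\le\sum_{m\le n}[z^m]M_1^a\le\Big(\sum_{m=1}^n\sigma_0(m)\Big)^a\ll n^a\log^an .
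\end{equation}

Our first lemma evaluates \eqref{eq:integral} when poles coincide.

\begin{definition}
For each value $v$ taken by the $u_i$, let $e_v$ be the number of times it occurs. Let $C_v$ be the multiset consisting of $1,\ldots,v$ and the nonzero differences $v-u_i$, so that $|C_v|=v+r-e_v$.
\end{definition}

\begin{lemma}\label{lem:expand}
We have
\[
F_\mu=\sum_v\ \sum_{0\le a<e_v}R_{v,a}\,M_a,
\]
where $R_{v,a}(z)$ is a rational function whose poles are roots of unity and have order at most $v+r-1-a$. Moreover $R_{v,e_v-1}=\prod_{c\in C_v}(1-z^c)^{-1}$.
\end{lemma}

\begin{proof}
At the pole $z^v$ of \eqref{eq:integral}, substitute $x=z^v(1-s)$. Then $-dx/x=ds/(1-s)$, and $e_v$ of the factors $1-x/x_i$ become $s$. Also
\[
\prod_{j\ge1}\frac{1-xz^j}{1-z^j}=\prod_{j\ge1}(1+sw_j)\prod_{c=1}^v\frac1{1-z^c+sz^c},
\qquad \prod_{j\ge1}(1+sw_j)=\sum_{a\ge0}M_as^a.
\]
Taking the residue at $s=0$ gives the expansion, with
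\[
R_{v,a}=[s^{e_v-1-a}]\ \frac1{1-s}\prod_{c\in C_v}\frac1{1-z^c+sz^c}.
\]
The coefficient of $s^h$ in the factor indexed by $c$ is $(-z^c)^h/(1-z^c)^{h+1}$. For either sign of $c$, its poles are roots of unity and have order $h+1$. So the poles of $R_{v,a}$ have order at most $|C_v|+e_v-1-a=v+r-1-a$.
\end{proof}

Our second lemma supplies the main terms of both asymptotic theorems.

\begin{lemma}\label{lem:lattice}
Fix $k\ge2$. Let $c_1,\ldots,c_k$ be positive integers with greatest common divisor $g$, and let $h_1,\ldots,h_k\ge0$ be integers. Suppose that $g\mid n$ and that $B=\sum_ic_i(c_1+h_i)$ satisfies $B\ll n$. Then the number of integer solutions of $c_1t_1+\cdots+c_kt_k=n$ with all $t_i\ge h_i$ is
\[
\frac{g\,n^{k-1}}{(k-1)!\,c_1\cdots c_k}\left(1+O\left(\frac Bn\right)\right).
\]
\end{lemma}

\begin{proof}
Put $n'=n-\sum c_ih_i$ and $L(t)=c_2t_2+\cdots+c_kt_k$. The simplex $\Delta(y)=\{t\in\mathbb R_{\ge0}^{k-1}:L(t)\le y\}$ has volume $\max(y,0)^{k-1}/\big((k-1)!\,c_2\cdots c_k\big)$. After subtracting $h_i$ from $t_i$, we are counting the integer points of $\Delta(n')$ with $L(t)\equiv n'\pmod{c_1}$.

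Tile $\mathbb R_{\ge0}^{k-1}$ by half-open cubes of side $c_1$. Modulo $c_1$, the map $L$ is a homomorphism onto the multiples of $g$. So the number of solutions of the congruence in each cube is $g/c_1$ times its volume. Since $L$ varies by at most $B$ on a cube, the cubes inside $\Delta(n')$ cover $\Delta(n'-B)$, and the cubes meeting $\Delta(n')$ lie in $\Delta(n'+B)$. The count therefore lies between the two numbers $(g/c_1)\operatorname{vol}\Delta(n'\pm B)$, and $n'\pm B=n+O(B)$.
\end{proof}

\subsection{Avoiding a staircase}

\begin{proof}[Proof of Theorem~\ref{thm:staircase}]
All the $u_i$ are zero, so the formula for $R_{v,a}$ gives $F_\mu=M_0+\cdots+M_k$. For $1\le m\le n$, the coefficient of $z^m$ in $\sum_jw_j^2$ is at most $\sigma_1(m)\ll n\log n$. Hence \eqref{eq:repeat} and \eqref{eq:trivial} give
\[
k!\,|\Av_n(\mu)|=[z^n]M_1^k+O(n^{k-1}\log^{k-1}n).
\]
The coefficient $[z^n]M_1^k$ counts the solutions of $\sum c_it_i=n$ in positive integers $c_i,t_i$. For $\delta\in\{0,1\}$ let $N_\delta$ count those with $t_i\ge c_i+\delta$ for all $i$. By symmetry,
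\[
2^kN_1\le[z^n]M_1^k\le2^kN_0 .
\]
The solutions counted by $N_\delta$ have $c_i\le\sqrt n$, so Lemma~\ref{lem:lattice} applies with $B\ll\sum c_i^2\ll n$. For both values of $\delta$ it gives
\[
N_\delta=\frac{n^{k-1}}{(k-1)!}\sum_{g\mid n}\ \sum_{\substack{c_1,\ldots,c_k\le\sqrt n\\ \gcd(c_1,\ldots,c_k)=g}}\frac{g}{c_1\cdots c_k}\left(1+O\left(\frac{c_1^2+\cdots+c_k^2}n\right)\right).
\]
Write $c_i=gc_i'$. Since $\sum_{c'\le\sqrt n/g}g^2c'\le n$, the error terms contribute $O(g^{1-k}\log^{k-1}n)$ to the inner sum. For the main terms, let $H(y)=\sum_{j\le y}1/j$. Uniformly for $m\ge1$ we have $H(\sqrt n/m)=\frac12\log n+O(\log2m)$ and $H(\sqrt n/m)\ll\log n$. Detecting $\gcd(c_1',\ldots,c_k')=1$ with the M\"obius function $\operatorname{mob}$, we find that the main terms contribute
\[
g^{1-k}\sum_{d\ge1}\frac{\operatorname{mob}(d)}{d^k}\,H\Big(\frac{\sqrt n}{gd}\Big)^k
=g^{1-k}\left(\frac{\log^kn}{2^k\zeta(k)}+O(\log^{k-1}n\,\log2g)\right).
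\]
As $n^{k-1}\sum_{g\mid n}g^{1-k}=\sigma_{k-1}(n)$, we conclude that
\[
|\Av_n(\mu)|=\frac{\sigma_{k-1}(n)\log^kn}{k!\,(k-1)!\,\zeta(k)}+O\Big(n^{k-1}\log^{k-1}n\sum_{g\mid n}\frac{\log2g}{g^{k-1}}\Big).
\]
For $k\ge3$ the last sum is bounded, and we are done since $\sigma_{k-1}(n)\ge n^{k-1}$. For $k=2$, writing $\log g$ as the sum of $\log p$ over the prime powers $p^a\mid g$ gives
\[
\sum_{g\mid n}\frac{\log g}g\le\frac{\sigma_1(n)}n\sum_{p\mid n}\frac{2\log p}p\ll\frac{\sigma_1(n)}n\log\log n .
\]
Here the primes $p\le\log n$ are handled by Mertens' estimate $\sum_{p\le y}(\log p)/p=\log y+O(1)$, and the others by $\sum_{p\mid n}\log p\le\log n$.
\end{proof}

\subsection{Avoiding the other strict partitions}

\begin{proof}[Proof of Theorem~\ref{thm:other}]
Now $u\ge1$, $r\le k$ and $e_u=\ell+1$. In every term of Lemma~\ref{lem:expand} we have $v+r-1-a\ge1$, since $a=r-1$ forces $v=u$. By partial fractions, the coefficients of $R_{v,a}$ up to $z^n$ are $O(n^{v+r-2-a})$. So \eqref{eq:trivial} gives
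\[
[z^n]R_{v,a}M_a\ll n^{v+r-2}\log^an=n^{k-1-(u-v)}\log^an .
\]
This is within the stated error if $v=u$ and $a<\ell$. It is also within it if $v<u$, because then $a\le r-2\le k-2$. The only remaining term is
\[
R_{u,\ell}M_\ell=\sum_{j_1<\cdots<j_\ell}w_{j_1}\cdots w_{j_\ell}\prod_{c\in C_u}\frac1{1-z^c}.
\]
The multiset $C_u$ consists of $k-\ell$ positive integers, one of which is $1$. Let $D$ be their product. The coefficient of $z^n$ in each summand counts the solutions of a linear equation in $k$ unknowns, and it vanishes if $j_\ell>n$. Lemma~\ref{lem:lattice}, with $c_1=1$ and each $h_i\in\{0,1\}$, gives
\[
[z^n]R_{u,\ell}M_\ell=\frac{n^{k-1}}{(k-1)!\,D}\sum_{j_1<\cdots<j_\ell\le n}\frac1{j_1\cdots j_\ell}\left(1+O\left(\frac{1+j_1+\cdots+j_\ell}n\right)\right).
\]
For $\ell=0$ the sum is $1+O(1/n)$. For $\ell\ge1$ its error terms total $O(\log^{\ell-1}n)$. Its main terms total $(\log^\ell n)/\ell!+O(\log^{\ell-1}n)$, as is clear for $\ell=1$ and follows from \eqref{eq:repeat} with $y_j=1/j$ $(j\le n)$ for $\ell\ge2$.

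It remains to identify $D$. The number of positive $a_j$ is $q=r-\ell-1=k-\ell-u$. For $0\le j<q$ we have $a_j=m_{q-j}$, so $k-\ell-a_j-j=u-u_{q-j}$. For $q\le j<k-\ell$ the numbers $k-\ell-a_j-j$ are $u,u-1,\ldots,1$. Together these are the elements of $C_u$, so $D=\prod_{j=0}^{k-\ell-1}(k-\ell-a_j-j)$.
\end{proof}

Lemma~\ref{lem:expand} also settles the conjecture of Bloom and McNew, who proved the case in which the two largest parts differ by $1$.

\begin{corollary}\label{cor:conj}
If $\mu$ is strict but not super-strict, then $F_\mu(z)$ is not algebraic.
\end{corollary}

\begin{proof}
By hypothesis $e=\max_ve_v\ge2$. Collect terms in Lemma~\ref{lem:expand} to write $F_\mu=\sum_{a<e}R_aM_a$ with each $R_a$ rational. Then $R_{e-1}$ is the sum of $\prod_{c\in C_v}(1-z^c)^{-1}$ over the $v$ with $e_v=e$. These products have distinct pole orders $v+r-e$ at $z=1$, so $R_{e-1}\ne0$.

Let $z\to1^-$ and put $\lambda=\log\frac1{1-z}$. The inequality of the arithmetic and geometric means gives $jz^{j/2}\le1+z+\cdots+z^{j-1}\le j$, and hence
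\[
z^j/j\le(1-z)w_j\le z^{j/2}/j .
\]
So $(1-z)M_1\sim\lambda$ and $(1-z)^2\sum_jw_j^2$ is bounded. By \eqref{eq:repeat}, $(1-z)^aM_a\sim\lambda^a/a!$ for every $a$.

By Puiseux's theorem, a nonzero algebraic function is asymptotic to $C(1-z)^\rho$ for some $C\ne0$ and some rational $\rho$. Suppose that $F_\mu$ is algebraic, and consider the identity
\[
(R_0-F_\mu)+R_1M_1+\cdots+R_{e-1}M_{e-1}=0 .
\]
The term of index $a$ is either zero or asymptotic to a nonzero multiple of $(1-z)^{\rho_a}\lambda^a$ for some $\rho_a$, and the last term is not zero. As the powers of $\lambda$ are distinct, one term dominates all the others. This is a contradiction.
\end{proof}

\section*{Table of small patterns}

The following formulas are instances of Theorem~\ref{thm:rational} and Lemma~\ref{lem:expand}.

\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c|c|c|}
\hline
$\mu$ & $(u_1,\ldots,u_r)$ & $F_\mu(z)$\\
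\hline
$(2,1)$ & $(0,0)$ & $1+M_1$\\
$(3,1)$ & $(0,1)$ & $\frac1{(1-z)^2}-\frac z{1-z}$\\
$(3,2)$ & $(1,1)$ & $\frac{1+M_1}{1-z}-\frac z{(1-z)^2}$\\
$(4,1)$ & $(0,2)$ & $\frac1{(1-z)(1-z^2)^2}-\frac{z^2}{1-z^2}$\\
$(4,2)$ & $(1,2)$ & $\frac1{(1-z)^2(1-z^2)}-\frac z{(1-z)^2}$\\
$(4,2,1)$ & $(0,0,1)$ & $\frac1{(1-z)^3}-\frac z{(1-z)^2}-\frac{z(1+M_1)}{1-z}$\\
$(4,3,1)$ & $(0,1,1)$ & $\frac{1+z^2+M_1}{(1-z)^2}-\frac{2z}{(1-z)^3}$\\
\hline
\end{tabular}
\end{center}

\end{document}
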